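# A Volume Law for the Number of Communication Channels in Structured Dielectrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In free space, the number of electromagnetic communication channels is set by an area measured in square wavelengths. We show that when a lossless dielectric may be structured freely, the limit at a single frequency is set by a volume. For any refractive index above one and any source and receiver domains, the largest number of channels that a structure in a region $\Omega$ can establish is of exact order $k^3|\Omega|$. The upper bound holds for all patterns and all index-preserving composites, and does not require absorption. The lower bound is attained by patterns of one isotropic material, with arbitrarily strong channels. We also show that a metal waveguide of fixed cross-section, periodically loaded with a fixed dielectric, can carry arbitrarily many propagating modes. This disproves, for lossless media, the conjecture that an aperture carries no more channels than a uniform guide of the highest index used.

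## I. Introduction

The communication channels between two domains are the singular vectors of the Green's-function operator that connects them, and their strengths are its singular values [1]. Kuang, Miller, and Miller [2] bounded these strengths in free space, independently of shape. They found about $2k^2R^2$ useful channels for a domain of radius $R$, followed by a decay $e^{-c\sqrt q}$ in the channel index $q$. They closed by asking how far an external scatterer can change this decay, how many channels it can establish, and how much information those channels can carry. In this article we determine the answers for lossless dielectrics, up to constant factors.

Earlier work points toward an area law. Gustafsson [3] expressed the free-space count as a mutual shadow area. Hauck, Ma, and Peterseim [4] proved that the decay $e^{-c\sqrt q}$ persists for static fields in arbitrarily rough media. D. A. B. Miller [5] derived thickness limits for optical devices from diffraction heuristics that neglect near fields. Those limits rest on the "maximum number of modes" conjecture [5, 6]: no structure passes more channels through an aperture than a waveguide of that cross-section, filled with the highest index in the design.

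Rigorous bounds for arbitrary structures have relied on absorption. This includes the material bounds of Ref. [7], the capacity bounds of Amaolo *et al.* [8], and the channel-by-channel bounds of Virally *et al.* [9], which are the closest precursor of our work. The authors of Ref. [9] note that no method was available to bound the singular values of the Green's function over all lossless structures. We show that a bound exists beyond an index proportional to the volume, and that none can exist below a smaller multiple of the volume.

Several ideas in our proofs are borrowed. The upper bound combines monotonicity up to a finite-dimensional subspace, as in Ref. [10], with Landau's method of counting eigenvalues [11]. The lower bound uses compactly supported modes, built by a cascade in the manner of Pliś, K. Miller, and Filonov [12]; Demchenko [13] gave such an example for anisotropic Maxwell systems. We open these modes weakly, as is done with bound states in the continuum [14], and control their couplings by Runge duality [15]. Milton and Seppecher [16] synthesized arbitrary electromagnetic networks using extreme material parameters, whereas here both the material and the available space are fixed. In the waveguide we compare periodic and antiperiodic boundary conditions, following Edwards and Thouless [17].

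The main arguments follow. The lemmas are proved in the Supplementary Material (SM).

## II. Optimal communication channels in structured media

All media are non-magnetic. Let $k$ be the vacuum wavenumber and $L=k^{-2}\nabla\times\nabla\times$. A source $f$ produces the outgoing solution $E=G_\varepsilon f$ of $(L-\varepsilon)E=f$. With the normalization of Ref. [2],
$$G_0=(k^2+\nabla\nabla)g,\qquad g(x)=\frac{e^{ik|x|}}{4\pi|x|}.$$

The source domain $V_s$, the receiver domain $V_r$, and the design region $\Omega$ are nonempty bounded open subsets of $\mathbb R^3$ with disjoint closures. We assume that $\Omega$ is connected.

Fix a permittivity $\varepsilon_1>1$. A *structure* has $\varepsilon=\varepsilon_1$ on finitely many cells of a cubic grid, all inside $\Omega$, and $\varepsilon=1$ elsewhere. The mesh size is arbitrary. Scattering by a structure is uniquely solvable [18]. Let $s_1\ge s_2\ge\cdots$ be the singular values of $G_\varepsilon:L^2(V_s)\to L^2(V_r)$, and define
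$$N_{\max}(\tau)=\sup_{\text{structures}}\#\{q:s_q\ge\tau\}.$$

**Theorem 1 (volume law).** *For every $\varepsilon_1>1$ there is a number $\rho=\rho(\varepsilon_1)$ with the following properties.*

*(a) If $\Omega$ contains $M$ disjoint closed balls of radius $\rho/k$, then $N_{\max}(\tau)\ge\lfloor M/4\rfloor$ for every $\tau>0$.*

*(b) Let $k\to\infty$ with the domains fixed, and let $\log_+(1/\tau)=o(k^{3/2})$. Then*
$$\frac1{108\rho^3}-o(1)\ \le\ \frac{N_{\max}(\tau)}{k^3|\Omega|}\ \le\ \frac{\varepsilon_1^{3/2}-1}{3\pi^2}+o(1).\tag{1}$$

*For $\varepsilon_1\ge2$ one can take $\rho=\rho_0/\sqrt{\varepsilon_1}$, where $\rho_0$ is an absolute constant.*

Thus for $\varepsilon_1\ge2$ the maximal number of channels is, up to absolute constants, the volume of $\Omega$ in cubic material wavelengths. The sizes and positions of $V_s$ and $V_r$ do not enter.

Next consider a guide $X\times\mathbb R$ with perfectly conducting walls, where $X\subset\mathbb R^2$ is a bounded, simply connected Lipschitz domain. A filling of period $\ell$ has Bloch bands $k_1(\kappa)\le k_2(\kappa)\le\cdots$, where $|\kappa|\le\pi/\ell$.

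**Theorem 2 (no limit from the cross-section).** *Suppose that $X$ contains a closed disc of radius $\rho/k$, and that $k$ is not a cutoff of the empty guide. For every $M$, and every $\ell>2M\rho/k$ outside a discrete set, there is an $\ell$-periodic structure with at least $M$ Bloch bands that contain $k$ in their interior.*

The bands are even and piecewise analytic in $\kappa$. At all but finitely many frequencies near $k$, they therefore supply $M$ Bloch waves of positive group velocity. The same guide filled uniformly with $\varepsilon_1$ has a number of modes independent of $M$, so the conjecture of Refs. [5, 6] fails by an arbitrarily large factor.

Besides standard facts on Maxwell's equations [19], we use three known results.

**(K1) Unique continuation** [20]. Let $\varepsilon$ be smooth, real symmetric, and positive definite on a connected open set. A solution of $(L-\varepsilon)u=0$ that vanishes on a nonempty open subset vanishes on the whole set.

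**(K2) Homogenization** [21]. Suppose $\varepsilon_n$ H-converges to $\varepsilon$ and $u_n\rightharpoonup u$ in $L^2_{\rm loc}$, with $\nabla\times u_n$ and $\nabla\cdot(\varepsilon_nu_n)$ precompact in $H^{-1}_{\rm loc}$. Then $\varepsilon_nu_n\rightharpoonup\varepsilon u$, and $\varepsilon_nu_n\cdot u_n\to\varepsilon u\cdot u$ as distributions.

**(K3) Two-phase composites** [22]. There are $\varepsilon_0$ and $\delta>0$, with $(1-2\delta)\varepsilon_0>1$, such that every measurable real symmetric field with $\|\varepsilon/\varepsilon_0-1\|\le2\delta$ is an H-limit of fields with values in $\{1,\varepsilon_1\}$.

Indeed, an isotropic tensor strictly between the Hashin–Shtrikman bounds is an interior point of the set of effective tensors. H-convergence is local, metrizable, and implied by convergence in measure, so the approximating fields can be taken constant on grid cells. For $\varepsilon_1\ge2$, the value $\varepsilon_1/2$ is itself an effective permittivity. Mixing it with $\varepsilon_1$ shows that $\delta$ and $\varepsilon_0/\varepsilon_1$ can then be chosen as absolute constants.

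## III. Channel-strength bounds

### A. An upper bound for all lossless structures

Let $k\ge1$. The constants $C,c>0$ below do not depend on $k$, $q$, or the structure. We need two properties of the vacuum Green's function. The first is a form of the core–shell bound of Ref. [2].

**Lemma 3.** *Between bounded sets at positive distance, $s_q(G_0)\le Ce^{Ck-c\sqrt q}$.*

**Lemma 4.** *For fixed $\mu>0$, the number $J(\mu)$ of eigenvalues of $\operatorname{Re}G_0$ on $L^2(\Omega)$ that exceed $\mu$ satisfies*
$$J(\mu)\le\frac{(1+1/\mu)^{3/2}-1+o(1)}{3\pi^2}\,k^3|\Omega|.$$

Write $\chi=\varepsilon-1$. Then
$$G_\varepsilon=G_0+G_0TG_0,\qquad T=\chi^{1/2}\big(1-\chi^{1/2}G_0\chi^{1/2}\big)^{-1}\chi^{1/2}.\tag{2}$$
Fix $0<\mu<1/(\varepsilon_1-1)$, and let $F$ be the spectral part of $\operatorname{Re}G_0$ above $\mu$. It has rank $J(\mu)$, and
$$\operatorname{Re}\big[1-\chi^{1/2}(G_0-F)\chi^{1/2}\big]\ge1-\mu(\varepsilon_1-1)>0.$$
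Replacing $G_0$ by $G_0-F$ in the formula for $T$ therefore gives an operator of uniformly bounded norm, which differs from $T$ by rank at most $J(\mu)$. We now apply Lemma 3 to the vacuum operators that connect $V_s$, $\Omega$, and $V_r$ in Eq. (2). The inequality $s_{i+j-1}(X+Y)\le s_i(X)+s_j(Y)$ gives
$$s_{J(\mu)+q}\le Ce^{Ck-c\sqrt q},\qquad q\ge1.\tag{3}$$

A scatterer can thus delay the sub-exponential decay by $J(\mu)$ channels, but cannot remove it. In particular,
$$N_{\max}(\tau)\le J(\mu)+C\big(k+\log_+(1/\tau)\big)^2.$$
Letting $k\to\infty$ and then $\mu\uparrow1/(\varepsilon_1-1)$ proves the upper bound in Eq. (1). The proof applies to every real symmetric tensor $1\le\varepsilon\le\varepsilon_1$ in $\Omega$ for which scattering is uniquely solvable.

### B. Trapped modes and their tuning

The lower bounds start from resonators that neither radiate nor interact with each other.

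**Lemma 5.** *For every $\delta>0$ there are a radius $R_\delta$, a real symmetric matrix field $S$ with $\|S\|\le\delta$, and a real field $0\ne E\in C^2(\mathbb R^3)$, such that*
$$\nabla\times\nabla\times E=(1+S)E,\qquad E=0\ \text{ for }|x|\ge R_\delta.$$
*The field $S$ is smooth on a connected open set of full measure in the ball $|x|<R_\delta$.*

Take $\varepsilon_0$ and $\delta$ from (K3), and set $\rho=R_\delta/\sqrt{\varepsilon_0}$. This gives the last assertion of Theorem 1. A *trap* is a ball of radius $\rho/k$ with permittivity $\varepsilon_0[1+S(k\sqrt{\varepsilon_0}\,x)]$.

Place traps $B_1,\dots,B_M$ and one small ball $B_0$ of permittivity $\varepsilon_0$, with disjoint closures inside $\Omega$. Call their union $\Sigma$, and put vacuum elsewhere. In the waveguide, $\Omega$ means one open period $X\times(0,\ell)$. Every later change of permittivity will be uniformly small, so (K3) remains applicable.

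We work with real fields and a real vacuum Green's operator $G$. In free space, $G=\operatorname{Re}G_0$. In the guide, $G=G_\pm=(L-1)^{-1}$ with periodic or antiperiodic end conditions. In each case $G$ acts on $L^2(\Sigma)$ as a bounded negative semidefinite operator plus a compact one. Hence
$$\mathcal A=\chi^{-1}-G\quad\text{on }L^2(\Sigma)$$
is self-adjoint and Fredholm. Let $\operatorname{ind}\mathcal A$ be its finite number of negative eigenvalues, and let $\mathcal R$ be its inverse on $(\ker\mathcal A)^\perp$, extended by zero.

Let $Z_j$ be the space of polarizations $\chi u$, where $u$ is a source-free solution supported in the closed trap $\overline B_j$. It is nonzero by Lemma 5. Such a solution satisfies $G(\chi u)=u$ for each choice of $G$, so $Z_j\subset\ker\mathcal A$.

We say that a medium is *at stage $j$* if the traps $B_j,\dots,B_M$ are unperturbed and
$$\ker\mathcal A=Z_j\oplus\cdots\oplus Z_M.$$
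At stage $M+1$, the operator $\mathcal A$ is invertible.

**Lemma 6.** *Adding any sufficiently small nonzero constant to $\chi^{-1}$ in $B_0$ gives a medium at stage 1. At stage $j\le M$ there is a linear space $\mathcal W\subset L^2(B_j)$, orthogonal to $Z_j$, with the following properties.*

*(a) If $(L-\varepsilon)u=0$ in $\Omega$ and $\chi u\perp\mathcal W$, then $u=0$ on $\Omega\setminus\overline\Sigma$.*

*(b) For $w$ in a dense subset of $\mathcal W$, and any real $d\ne\langle w,\mathcal Rw\rangle$, there are media $\varepsilon_\eta$ at stage $j+1$ that converge uniformly to $\varepsilon$ as $\eta\downarrow0$. After compression to $(\ker\mathcal A)^\perp$,*
$$\mathcal R_\eta\longrightarrow\mathcal R+\frac{\mathcal Rw\otimes\mathcal Rw}{d-\langle w,\mathcal Rw\rangle}\quad\text{in norm}.\tag{4}$$
*Moreover, for an integer $\nu$,*
$$\operatorname{ind}\mathcal A_\eta=\operatorname{ind}\mathcal A+\nu+\mathbf 1\{d<\langle w,\mathcal Rw\rangle\}.\tag{5}$$
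*The space $\mathcal W$, its dense subset, the media $\varepsilon_\eta$, and $\nu$ do not depend on the choice of $G$.*

Each trap therefore supplies one adjustable rank-one term, and using it leaves the remaining traps intact.

### C. Attaining the volume law

We prove Theorem 1(a). Factor $\operatorname{Im}G_0=AA^T$, where
$$Ah(x)=\frac{k^{3/2}}{4\pi}\int_{S^2}h(\omega)e^{ik\omega\cdot x}\,d\omega.$$
Here $h$ belongs to the real Hilbert space $\mathcal F$ of square-integrable tangential fields with $h(-\omega)=\overline{h(\omega)}$. The map $A$ is injective.

Let $N=\lfloor M/4\rfloor$, and choose closed balls $B_s\subset V_s$ and $B_r\subset V_r$. In each, choose $N$ orthonormal sources that are restrictions of fields $Ah$. Call these $2N$ sources $f_a$, and put $f_x=\sum_ax_af_a$. Define the compact operator
$$\mathcal B:\mathbb R^{2N}\oplus\mathcal F\to L^2(\Sigma),\qquad\mathcal B(x,h)=(Gf_x+Ah)|_\Sigma.$$
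Its range is orthogonal to each $Z_j$, because trapped modes produce no exterior field.

The operator $\mathcal B$ is injective. Indeed, if $Gf_x+Ah$ vanishes on $\Sigma$, it vanishes outside $B_s\cup B_r$ by analyticity. Split $f_x=f_s+f_r$. Outside these two balls,
$$G_0f_s=-Gf_r-Ah+iAA^Tf_s,$$
and the right side is source-free near $B_s$. The exterior field of $f_s$ thus extends to an entire outgoing solution, so it is zero. It follows that $A^Tf_s=0$. Since $f_s$ is itself the restriction of a field $Ah_s$, we get $\|f_s\|^2=\langle f_s,Ah_s\rangle=0$. Likewise $f_r=0$, and then $h=0$.

At every stage, **the vectors $\mathcal B^T\mathcal Rw$ with $w\in\mathcal W$ are dense.** To see this, suppose $(x,h)$ is orthogonal to them all. Put $p=\mathcal R\mathcal B(x,h)$ and $u=Gf_x+Ah+Gp$. Then $(L-\varepsilon)u=0$ in $\Omega$ and $\chi u=p\perp\mathcal W$. By Lemma 6(a), $u|_\Omega$ has compact support, so $u=Gp$ in $\Omega$. Thus $\mathcal B(x,h)=0$, and $(x,h)=0$.

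Now choose $d=\langle w,\mathcal Rw\rangle\pm1$ in Eq. (4). One step adds any prescribed term $\pm y\otimes y$ to $\mathcal B^T\mathcal R\mathcal B$, with arbitrarily small error. Hence $M$ steps add any prescribed real symmetric operator of rank at most $M$. The next lemma converts the final medium into a structure.

**Lemma 7.** *Suppose that $\mathcal A$ is invertible and that structures $\varepsilon_n$ H-converge to $\varepsilon$. In free space, $\mathcal R_n=(1-\chi_nG)^{-1}\chi_n$ exists for large $n$, and $\mathcal B^T\mathcal R_n\mathcal B\to\mathcal B^T\mathcal R\mathcal B$ in norm. In the guide, each positive periodic or antiperiodic eigenvalue converges.*

It remains to compute the matrix $\Gamma_{ab}=\int f_a\cdot G_{\varepsilon_n}f_b$. Define the real symmetric operator
$$K=K_0+\mathcal B^T\mathcal R_n\mathcal B,\qquad K_0(x,h)=\big((\langle f_a,Gf_x+Ah\rangle)_a,\ A^Tf_x\big),$$
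and extend it complex-linearly. If $p$ is the polarization induced by $f_x$, the outgoing field is $G(f_x+p)+Ah$ with $h=iA^T(f_x+p)$. Thus $p=\mathcal R_n\mathcal B(x,h)$ and $K(x,h)=(\Gamma x,-ih)$. Eliminating $h$ gives
$$\Gamma=K_{11}+iK_{12}(1-iK_{22})^{-1}K_{21},\qquad\|\Gamma-K_{11}\|\le\|K_{12}\|^2.$$

Prescribing the first $2N$ rows and columns of $K$ requires a change of rank at most $4N\le M$. We can therefore make $K_{12}$ arbitrarily small, and $\Gamma$ arbitrarily close to
$$2\tau\begin{pmatrix}0&I_N\\I_N&0\end{pmatrix}.\tag{6}$$
The off-diagonal block of $\Gamma$ is a compression of the source-to-receiver operator. Hence $s_N\ge\tau$, which proves (a).

As $k\to\infty$, the region $\Omega$ contains $(1-o(1))|\Omega|(k/3\rho)^3$ grid cubes of side $3\rho/k$. Placing one ball in each gives the lower bound in Eq. (1). This completes the proof of Theorem 1. ∎

These channels are also efficient. The impedance matrix of the ports is proportional to $-i\Gamma$, and Eq. (6) describes $N$ independent lossless quarter-wave lines. With matched terminations, each channel delivers a fraction of its power arbitrarily close to one.

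### D. The number of channels in a waveguide

We prove Theorem 2. The squared eigenfrequencies of the empty guide at $\kappa=0$ and $\kappa=\pi/\ell$ have the form $k_c^2+(\pi m/\ell)^2$, where $k_c$ is a cutoff and $m$ is an integer. Hence both $G_+$ and $G_-$ exist for $\ell$ outside a discrete set.

Let $N_\pm(\varepsilon)$ count the periodic or antiperiodic eigenfrequencies in $(0,k)$. Then
$$N_\pm(\varepsilon)=N_\pm(1)+\operatorname{ind}\mathcal A_\pm.\tag{7}$$
This is the Birman–Schwinger principle. Along $1+t\chi$, the eigenfrequencies are continuous and nonincreasing. The multiplicity of $k$ equals the nullity of $t^{-1}\chi^{-1}-G_\pm$, which is positive definite for small $t$ and strictly decreasing in $t$. Summing the nullities over $0<t<1$ gives Eq. (7).

**Lemma 8.** *If a medium is at stage $j\le M$ for both end conditions, the form $\langle w,(\mathcal R_+-\mathcal R_-)w\rangle$ takes both signs on $\mathcal W$.*

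Choose $w$ of either sign from the dense set in Lemma 6(b), and take $d$ strictly between $\langle w,\mathcal R_+w\rangle$ and $\langle w,\mathcal R_-w\rangle$. By Eqs. (5) and (7), this changes $N_+-N_-$ by $+1$ or by $-1$, as we please.

After $M$ steps we have $|N_+-N_-|\ge M$, and $k$ is an eigenfrequency for neither end condition. By (K3) and Lemma 7, a structure has the same two properties. At least $M$ of its bands lie strictly below $k$ at one end of $[0,\pi/\ell]$ and strictly above $k$ at the other. Continuity of the bands proves Theorem 2. ∎

## IV. Bounds on the information capacities

Lossless resonances make $s_1$ unbounded, so a limit on the source norm alone does not bound the capacity over all structures. We therefore also limit the received power. Assume white Gaussian noise of unit power per channel, mean squared source norm at most $P$, and total mean received signal power at most $\mathrm{SNR}$. Let $C_{\max}$ be the supremum of the capacity over structures.

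**Corollary 9.** *Let $M\ge4$ be as in Theorem 1(a), $N_1=\lfloor M/4\rfloor$, and $N_2=N_{\max}(P^{-1/2})$. Then*
$$N_1\log_2\Big(1+\frac{\mathrm{SNR}}{N_1}\Big)\le C_{\max}\le N_2\log_2\Big(1+\frac{\mathrm{SNR}}{N_2}\Big)+\log_2e.$$

*Proof.* By Hadamard's inequality, the capacity is the maximum of $\sum_q\log_2(1+P_qs_q^2)$ subject to $\sum P_q\le P$ and $\sum P_qs_q^2\le\mathrm{SNR}$. Channels with $s_q^2<1/P$ contribute at most $\log_2e$ in total. Concavity bounds the contribution of the others. For the lower bound, take $\tau^2=\mathrm{SNR}/P$ in Theorem 1(a) and divide the received power equally. ∎

When $\log_+P=o(k^{3/2})$, both $N_1$ and $N_2$ can be taken of order $k^3|\Omega|$. The optimal multiplexing gain therefore also obeys a volume law.

## V. Extensions

Absorption restores the area law. For a material of complex susceptibility $\chi$, set $\mathcal Q=|\chi|^2/\operatorname{Im}\chi$. Since $\operatorname{Im}G_0\ge0$, one has $\|T\|\le\mathcal Q$ [7]. Equation (2) and Lemma 3 then give
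$$\#\{q:s_q\ge\tau\}\le C\Big(k+\log_+\frac{1+\mathcal Q}{\tau}\Big)^2.$$
At a fixed threshold, a volume's worth of channels thus requires $\mathcal Q\ge e^{ck^{3/2}}$. Our structures are sharply resonant, and we give no lower bound on their bandwidths or feature sizes. They do not undermine area and thickness estimates as guides to practical design. They show that a proof of such an estimate needs a further hypothesis, such as a lower bound on loss or bandwidth.

Two quantitative problems remain. The constants in Eq. (1) differ, and we do not know whether $N_{\max}/(k^3|\Omega|)$ converges. We also do not know whether the growth $(\log\mathcal Q)^2$ is attained between the area and volume regimes.

---

## Supplementary Material

### S1. Decay of the free-space singular values

We prove Lemma 3. Partition the first set into finitely many pieces, each lying in a ball of radius $a$ whose center is at distance at least $4a$ from the second set. About one such center,
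$$g(x-y)=\frac{ik}{4\pi}\sum_{n\ge0}(2n+1)j_n(k|y|)\,h_n^{(1)}(k|x|)\,P_n(\hat x\cdot\hat y).$$
We use the elementary bounds
$$|j_n(t)|\le\frac{t^n}{(2n+1)!!},\qquad|h_n^{(1)}(t)|\le\frac{(2n-1)!!\,e^t}{t^{n+1}}.$$
They show that the terms with $n\ge m$ sum to at most $Ce^{Ck}2^{-m}$ for $|y|\le a$ and bounded $|x|\ge2a$. This remainder solves the Helmholtz equation in $x$, so its second derivatives obey a bound of the same form on the second set. The terms with $n<m$ give an operator of rank $O(m^2)$. Summing over the pieces proves the lemma. ∎

### S2. The number of modes that can resonate

We prove Lemma 4. Choose a radial $\varphi\in C_c^\infty$ equal to one on a ball of radius larger than $\operatorname{diam}\Omega$. Replacing $g$ by $\varphi g$ and periodizing on a large fixed torus does not change the operator on $L^2(\Omega)$.

We have $(-\Delta-k^2)(\varphi g)=\delta_0+b$, where $b=-2\nabla\varphi\cdot\nabla g-g\Delta\varphi$. The function $b$ is supported away from the origin and has phase $e^{ik|x|}$. Fix $0<\sigma<1$. Repeated integration by parts gives $\hat b(\xi)\to0$ uniformly for $\big||\xi|-k\big|\ge\sigma k$. On that set the Fourier multiplier of our operator is
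$$\big(1+\hat b(\xi)\big)\Big(\frac{k^2}{|\xi|^2-k^2}\,\Pi_T(\xi)-\Pi_L(\xi)\Big),$$
where $\Pi_T$ and $\Pi_L$ are the transverse and longitudinal projections. The remaining lattice frequencies span a space of dimension at most $C\sigma k^3$ for large $k$.

Fix $0<\mu'<\mu$. Let $\Pi$ project onto the transverse lattice waves with $1<|\xi|^2/k^2<1+1/\mu'$, and put $H=1_\Omega\Pi1_\Omega$. Apart from an operator of rank at most $C\sigma k^3$,
$$\operatorname{Re}G_0\le\mu'+o(1)+(C/\sigma)H\quad\text{on }L^2(\Omega).$$
Hence $J(\mu)$ is at most $C\sigma k^3$ plus the number of eigenvalues of $H$ above some $t>0$ independent of $k$. Since $0\le H\le1$, that number is at most $\operatorname{tr}H+t^{-1}\operatorname{tr}(H-H^2)$.

Counting lattice points gives
$$\operatorname{tr}H=\frac{(1+1/\mu')^{3/2}-1+o(1)}{3\pi^2}\,k^3|\Omega|.$$
If $c_\eta$ are the Fourier coefficients of $1_\Omega$, then
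$$\operatorname{tr}(H-H^2)\le\|[\Pi,1_\Omega]\|_{\rm HS}^2=\sum_\eta|c_\eta|^2\sum_\xi\|\Pi(\xi+\eta)-\Pi(\xi)\|_F^2.$$
The inner sum is $O(k^3)$ uniformly in $\eta$, and is $o(k^3)$ for each fixed $\eta$. By dominated convergence the total is $o(k^3)$. Letting $\sigma\downarrow0$ and $\mu'\uparrow\mu$ after $k\to\infty$ finishes the proof. ∎

### S3. Construction of a trapped mode

We prove Lemma 5. The notation of this section is local. For $0<\delta\le1/10$ we construct a real, compactly supported $E$ such that $D=\nabla\times\nabla\times E$ satisfies
$$|D-E|\le3\delta|D|.\tag{S1}$$
Given this, put $F=D-E$ and define, where $D\ne0$,
$$S=\frac{F\otimes E+E\otimes F}{|E|^2}-\frac{(F\cdot E)\,E\otimes E}{|E|^4}.$$
Set $S=0$ elsewhere. Then $(1+S)E=D$ and $\|S\|\le13\delta$, which suffices after renaming $\delta$.

The field will alternate between transverse magnetic (TM) and transverse electric (TE) multipoles of increasing order. A small anisotropy changes the TM decay rate but not the TE rate, which allows each type to overtake the other.

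**Multipoles.** Let $Y_n=P_n(\cos\theta)$ and $\lambda_n=n(n+1)$. A dot denotes $\partial_\theta$ and a prime denotes $\partial_r$. Put
$$\Phi_n=\lambda_n/r^2-1,\qquad\mathcal L_nv=v''-\Phi_nv.$$
For any radial profile $v$, direct differentiation shows that the TM field
$$E=(v+v'')Y_n\hat r+\frac{v'}r\dot Y_n\hat\theta$$
satisfies
$$D=\frac{\lambda_nv}{r^2}Y_n\hat r+\frac{v'}r\dot Y_n\hat\theta,\qquad D-E=-(\mathcal L_nv)Y_n\hat r.\tag{S2}$$
The TE field $E=(u/r)\dot Y_n\hat\phi$ satisfies
$$D-E=-r^{-1}(\mathcal L_nu)\dot Y_n\hat\phi.\tag{S3}$$
The two types are pointwise orthogonal. Call a TM profile *admissible* if $|\mathcal L_nv|\le2\delta\lambda_n|v|/r^2$. Its residual $D-E$ is then at most $2\delta|D_r|$.

We also need Sonin's function $Q_n=Y_n^2+\dot Y_n^2/\lambda_n$. By Legendre's equation, its derivative with respect to $x=\cos\theta$ is $2x(dP_n/dx)^2/\lambda_n$. For even $n\ge2$ this gives
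$$Q_n\ge P_n(0)^2\ge\frac1{2n}.\tag{S4}$$

**Parameters.** Put $a=1+\delta$ and $\sigma_t=(a^{t+1}-1)^{1/2}$ for $t\ge0$. The ratio $\sigma_{t+1/2}/\sigma_t$ is bounded above and is at least $a^{1/4}$. Let $n_j$ be the least even integer not below $Ra^{(j+1)/2}$, and set
$$\ell_j=\frac{\Lambda\log n_j}{\sigma_j},\qquad R_\delta=R+\ell_0+3\sum_{j\ge1}\ell_j.$$
We first choose $\Lambda$ large in terms of $\delta$, and then $R$ large. All $o(1)$ terms refer to $R\to\infty$ and are uniform in $j$. Since $R_\delta-R=O(\log R)$, on $[R,R_\delta]$ we have
$$\lambda_{n_j}/r^2=a^{j+1}(1+o(1)),\qquad\Phi_{n_j}=\sigma_j^2(1+o(1)).$$

If $v=\exp\int y$, then $\mathcal L_nv/v=y'+y^2-\Phi_n$. Note that $a^{3/2}-1<1.6\,\delta$. A profile of order $n_j$ is therefore admissible on $[R,R_\delta]$ wherever
$$\sigma_{j-1/2}\le|y|\le\sigma_{j+3/2},\qquad y'=o(a^{j+1}).\tag{S5}$$
For $j=0$ the lower bound is omitted, because $\sigma_0^2=\delta$.

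**The core.** On $r\le R$, use a TM field of order $n_0$ with $y=\sqrt{\Phi_{n_0}}$. It is admissible, because
$$|y'|=\frac{\lambda_{n_0}/r^2}{\sqrt{\lambda_{n_0}-r^2}}\le\frac{\lambda_{n_0}/r^2}{R\sqrt\delta}.$$
Near the origin, $v$ is $r^{\sqrt{\lambda_{n_0}}}$ times a smooth function, so $E$ is $C^2$ there. On $[R,R+\ell_0]$, interpolate smoothly from $y=\sqrt{\Phi_{n_0}}$ to $y=-\sigma_{3/2}$. Condition (S5) holds because $\ell_0\to\infty$.

**The shells.** Shell $j\ge1$ consists of three consecutive intervals of length $\ell_j$.

1. The TM field of order $n_{j-1}$, with decay rate $\sigma_{j+1/2}$, is replaced by a TE field of order $n_j$.
2. This TE field is replaced by a TM field of order $n_j$, with decay rate $\sigma_{j-1/2}$.
3. The TM decay rate is raised smoothly to $\sigma_{j+3/2}$.

All these TM profiles satisfy (S5). For the TE field, take $u=\exp(-\int s)$ with $s'=s^2-\Phi_{n_j}$, so that $\mathcal L_{n_j}u=0$. Solve backward from $s=\sqrt{\Phi_{n_j}}$ at the end of the second interval. The solution stays between the extreme values of $\sqrt{\Phi_{n_j}}$, so $s=\sigma_j(1+o(1))$.

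In each replacement, the new profile decays more slowly than the old one, by a rate of at least $c_\delta\sigma_j$. Normalize them to be equal at the midpoint. Switch the new profile on in a window of length comparable to $1/\sigma_j$ at the left end, and switch the old one off in such a window at the right end. In each window,
$$\frac{\text{profile being switched}}{\text{other profile}}\le C_\delta\,n_j^{-c_\delta\Lambda/2}.\tag{S6}$$
We show that the extra residual caused by switching is at most $n_j^C|D|$ times this ratio, with $C$ absolute. For large $\Lambda$ it is then at most $\delta|D|$, and (S1) follows.

**Switching a TE field.** Multiply $u$ by a smooth cutoff. By (S3), the residual is at most $n_j^Cu$. By (S2) and (S4), the TM field present in the window ensures $|D|\ge n_j^{-C}v$. This is the required estimate.

**Switching a TM field.** Let $Y$ be its angular factor, and let $W=Y_{n_j}$, $\lambda=\lambda_{n_j}$, and $Q=Q_{n_j}$. The TE field gives only $|D|\ge u|\dot W|/r$, so the extra residual must vanish wherever $\dot W$ does.

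In the window, $v$ is a multiple of $e^{-t}$, where $t=\sigma(r-r_*)\in[0,1]$ and $\sigma$ is its decay rate. Fix a smooth $\psi(t)$, equal to 0 for $t\le0$ and to 1 for $t\ge1$, with $\int e^{-t}\,d\psi=0$. It need not be monotone. Use $\psi$ to switch on; switching off with $1-\psi$ is identical up to sign. We have
$$\mathcal L(\psi v)=\psi\mathcal Lv+b,\qquad b=\sigma^2(\psi_{tt}-2\psi_t)v,\qquad\int b\,dr=0.$$
Thus $\beta(r)=\int^rb$ is supported in the window, and $|b|+|\beta|\le n_j^Cv$ there.

Subtract $\nabla(\beta\gamma)$ from $E$, where
$$\gamma=Y+\frac{\dot Y\dot WW}{\lambda Q}.$$
This is a smooth function of $\cos\theta$. The subtraction leaves $D$ unchanged and turns the extra residual into
$$b(\gamma-Y)\hat r+\frac\beta r\dot\gamma\,\hat\theta.$$
Using $\ddot W=-\cot\theta\,\dot W-\lambda W$, we find
$$\dot\gamma=\dot W\left[\frac{\dot Y\dot W-\cot\theta\,\dot YW}{\lambda Q}+\partial_\theta\Big(\frac{\dot YW}{\lambda Q}\Big)\right].$$
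The derivatives of the Legendre polynomials that occur here, including $\cot\theta\,\dot Y$, are bounded by powers of $n_j$. With (S4), this gives $|\gamma-Y|+|\dot\gamma|\le n_j^C|\dot W|$. The extra residual is therefore at most $n_j^C(v/u)|D|$, as required.

**Regularity and connectedness.** For large $\Lambda$, the dominant profile decreases by at least a factor $n_j$ across shell $j$. Its size in that shell is therefore $O(\prod_{1\le i<j}n_i^{-1})$, which is smaller than every negative power of $n_j$. Each derivative costs only a power of $n_j$. Hence $E$ extends smoothly by zero across $r=R_\delta$.

The field $S$ is smooth on the open set $O=\{0<r<R_\delta,\ D\ne0\}$. For all but countably many $\theta$, none of the numbers $Y_{n_j}(\theta)$ and $\dot Y_{n_j}(\theta)$ vanishes, and the whole radial segment at that angle lies in $O$. Small spheres about the origin also lie in $O$, by (S2) and (S4). Thus $O$ is connected and has full measure. ∎

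### S4. Tuning one trap

We prove Lemma 6, starting from an observation.

$(*)$ *A source-free solution $u$ in $\Omega$ that vanishes on one of the balls vanishes on $\Omega\setminus\overline\Sigma$.*

Indeed, $u$ then solves the vacuum equation in $\Omega$ minus the other closed balls. That set is connected, and vacuum solutions are analytic.

**The first stage.** Suppose $p\in\ker\mathcal A$ vanishes on $B_0$. Applying $(*)$ to $u=Gp$ shows that $p\in\bigoplus_jZ_j$. Multiplication by $1_{B_0}$ is therefore positive definite on $\ker\mathcal A\ominus\bigoplus_jZ_j$. Within $(\bigoplus_jZ_j)^\perp$, the Schur complement of $\mathcal A+t1_{B_0}$ on this finite-dimensional space is $t$ times a positive definite matrix, plus $O(t^2)$. For small $t\ne0$, the kernel is thus exactly $\bigoplus_jZ_j$.

**Selecting a mode.** The space $Z=Z_j$ may have dimension greater than one. Its elements are smooth on the set $O\subset B_j$ given by Lemma 5. Choose $x_0\in O$ and a vector $v$ such that $z\mapsto v\cdot z(x_0)$ is nonzero on $Z$.

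Consider multiplication by $v\otimes v$ on a small ball about $x_0$, divided by the volume of that ball. As the ball shrinks, the compression to $Z$ tends to a nonzero positive semidefinite operator of rank one. For a small ball, its top eigenvalue is therefore simple. Subtracting this eigenvalue gives a bounded symmetric matrix field $\alpha_0$ on $B_j$ whose compression to $Z$ has a one-dimensional kernel.

Let $e$ be a unit vector in that kernel, and put $Z'=Z\ominus\mathbb Re$. Define
$$\mathcal W=\{\alpha e:\ \alpha\text{ is a bounded real symmetric matrix field on }B_j,\ \alpha e\perp Z\}.$$

**Proof of (a).** The functional $\alpha\mapsto\langle\chi u,\alpha e\rangle$ vanishes whenever all the functionals $\alpha\mapsto\langle z,\alpha e\rangle$, $z\in Z$, vanish. Since $Z$ is finite-dimensional, there is a $z\in Z$ with $\langle\chi u-z,\alpha e\rangle=0$ for every $\alpha$.

Hence $\chi u=z$ almost everywhere on $\{e\ne0\}$, a set that contains a nonempty open subset of $O$. By (K1), the solution $u-\chi^{-1}z$ vanishes on $O$, and so on $B_j$. Now apply $(*)$.

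**Proof of (b).** Let $w=\alpha e\in\mathcal W$. The compression of $\alpha+t\alpha_0$ to $Z'$ is invertible for all but finitely many $t$, and $\alpha_0e\perp Z$. For a dense set of $w$, we may thus assume that the compression $\alpha'$ of $\alpha$ to $Z'$ is invertible. Set
$$\chi_\eta^{-1}=\chi^{-1}+\eta\alpha+\eta^2d\quad\text{in }B_j.$$

The spaces $Z_{j+1},\dots,Z_M$ remain in the kernel. Their orthogonal complement is
$$\mathbb Re\oplus Z'\oplus(\ker\mathcal A)^\perp.$$
On it, multiply $\mathcal A_\eta$ on both sides by $\operatorname{diag}(\eta^{-1},\eta^{-1/2},1)$. Since $\alpha e=w\perp\ker\mathcal A$, the result converges in norm to
$$\begin{pmatrix}d&0&w^T\\0&\alpha'&0\\w&0&\mathcal A\end{pmatrix}.$$
This operator is invertible, because its Schur complement $d-\langle w,\mathcal Rw\rangle$ is nonzero. The new medium is therefore at stage $j+1$ for small $\eta$.

The rescaling does not affect the last diagonal block of the inverse, which gives Eq. (4). Congruence preserves the number of negative eigenvalues, which gives Eq. (5) with $\nu=\operatorname{ind}\alpha'$. ∎

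### S5. Passing to one isotropic material

We prove Lemma 7. In free space, suppose that
$$p_n=\chi_nu_n,\qquad u_n=b_n+Gp_n,$$
where $p_n$ is bounded and $b_n\to b$ in $L^2(\Sigma)$. Extend $b_n$ by zero. The field $\nabla\times Gp_n$ is bounded in $L^2_{\rm loc}$, and $\nabla\cdot(\varepsilon_nu_n)=\nabla\cdot b_n$. Thus (K2) applies, and every weak limit $p$ of $p_n$ satisfies $p=\chi(b+Gp)$. Hence $p_n\rightharpoonup\mathcal Rb$.

If $b=0$, the energy convergence in (K2) gives $p_n\to0$ strongly. Arguing by contradiction with $\|p_n\|=1$, we obtain a uniform estimate $\|p_n\|\le C\|b_n\|$ for large $n$. The self-adjoint Fredholm operator $1-\chi_n^{1/2}G\chi_n^{1/2}$ is then invertible. So $\mathcal R_n$ exists, is self-adjoint and uniformly bounded, and converges weakly to $\mathcal R$. Compactness of $\mathcal B$ gives the norm convergence.

In the guide, use the magnetic operators $\Theta_n=\nabla\times\varepsilon_n^{-1}\nabla\times$. They act on the range of the curl of admissible electric fields, a space independent of $n$. Their common form domain is compactly embedded [19].

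If $F_n\rightharpoonup F$, the fields $H_n=\Theta_n^{-1}F_n$ are bounded in that domain, and hence precompact in $L^2$. Applying (K2) to $\varepsilon_n^{-1}\nabla\times H_n$ identifies every limit as $\Theta^{-1}F$. It follows that $\Theta_n^{-1}\to\Theta^{-1}$ in norm, and the eigenvalues converge. ∎

### S6. Sensitivity to the end conditions

We prove Lemma 8. Let $\mathcal D$ be the space of trapped fields in $B_j,\dots,B_M$. By the stage assumption, it is the kernel of $L-\varepsilon$ for both end conditions. For $f\perp\mathcal D$, a solution of $(L-\varepsilon)u=f$ is $u=\mathcal G_\pm f$, where
$$\mathcal G_\pm=G_\pm+G_\pm\mathcal R_\pm G_\pm.$$

Let $U$ be the compression of $\mathcal G_+-\mathcal G_-$ to $\mathcal D^\perp$, extended by zero to $L^2(\Omega)$. It is bounded and self-adjoint. Its range lies in the closed space $\mathcal S$ of square-integrable source-free solutions in the open period. Therefore $U=P_{\mathcal S}UP_{\mathcal S}$, where $P_{\mathcal S}$ is the orthogonal projection onto $\mathcal S$.

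For $w\in\mathcal W$ we have $\chi w\perp\mathcal D$ and $\mathcal R_\pm w=\chi(w+G_\pm\mathcal R_\pm w)$. The field $G_\pm\mathcal R_\pm w$ solves $(L-\varepsilon)u=\chi w$, so it equals $\mathcal G_\pm\chi w$ modulo $\mathcal D$. Consequently
$$\langle w,(\mathcal R_+-\mathcal R_-)w\rangle=\langle\chi w,U\chi w\rangle.$$

By Lemma 6(a), an element of $\mathcal S$ orthogonal to $\chi\mathcal W$ vanishes in the vacuum region. Hence, for every $f$ supported in that region, $P_{\mathcal S}f$ lies in the closure of $P_{\mathcal S}(\chi\mathcal W)$. It suffices to show that $\langle f,Uf\rangle$ takes both signs for such $f$.

Take a real $\psi\in C_c^\infty(\mathbb R^3)$ that is not identically zero on the plane $z=0$. Shrink it to scale $t$ about an interior point of the end face, and normalize so that $\|\nabla\psi_t\|=1$. Let $f_t$ be $\nabla\psi_t$ folded periodically into $\Omega$. It is a periodic gradient supported in vacuum, so
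$$\langle f_t,\mathcal G_+f_t\rangle=-1.$$

Let $\Pi_0$ project onto the curl-free antiperiodic fields that satisfy the wall condition. Then $G_-+\Pi_0$ is compact. As $t\to0$ we have $f_t\rightharpoonup0$, and $G_-f_t\to0$ on $\Sigma$ by interior regularity. Hence
$$\langle f_t,\mathcal G_-f_t\rangle=-\|\Pi_0f_t\|^2+o(1).$$

Near the end face, the antiperiodic extension of $f_t$ is $\operatorname{sgn}(z)\nabla\psi_t$. This field has nonzero curl, so it pairs nontrivially with the curl of some test field. Rescaling the test field together with $\psi$ shows that $\|(1-\Pi_0)f_t\|\ge c>0$ for all small $t$. Therefore
$$\langle f_t,Uf_t\rangle\le-c^2+o(1)<0.$$
Folding $\nabla\psi_t$ antiperiodically exchanges the two end conditions and gives the opposite sign. ∎

## References

1. D. A. B. Miller, Appl. Opt. **39**, 1681 (2000); Adv. Opt. Photon. **11**, 679 (2019).
2. Z. Kuang, D. A. B. Miller, and O. D. Miller, "Bounds on the coupling strengths of communication channels and their information capacities," arXiv:2205.05150.
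3. M. Gustafsson, "Shadow area and degrees of freedom for free-space communication," arXiv:2407.21122.
4. M. Hauck, C. Ma, and D. Peterseim, "Local approximation of $A$-harmonic functions and the super-localization conjecture," arXiv:2610.25230.
5. D. A. B. Miller, "Why optics needs thickness," Science **379**, 41 (2023); arXiv:2209.03552.
6. "Roadmap on nonlocality in photonic materials and metamaterials," arXiv:2503.00519, section on overlapping nonlocality.
7. O. D. Miller *et al.*, Opt. Express **24**, 3329 (2016).
8. A. Amaolo *et al.*, "Maximum Shannon capacity of photonic structures," arXiv:2409.02089.
9. P. Virally *et al.*, "Indexed singular value bounds on scattering operators," arXiv:2510.01128.
10. B. Harrach, V. Pohjola, and M. Salo, Anal. PDE **12**, 1741 (2019).
11. H. J. Landau, J. Analyse Math. **28**, 335 (1975).
12. A. Pliś, Bull. Acad. Polon. Sci. **11**, 95 (1963); K. Miller, Arch. Ration. Mech. Anal. **54**, 105 (1974); N. Filonov, J. Math. Sci. **106**, 3078 (2001).
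13. M. N. Demchenko, "Nonunique continuation for the Maxwell system," J. Math. Sci. **185**, 554 (2012).
14. C. W. Hsu *et al.*, Nat. Rev. Mater. **1**, 16048 (2016).
15. P. D. Lax, Comm. Pure Appl. Math. **9**, 747 (1956).
16. G. W. Milton and P. Seppecher, "Hybrid electromagnetic circuits," arXiv:0910.0798.
17. J. T. Edwards and D. J. Thouless, J. Phys. C **5**, 807 (1972).
18. J. M. Ball, Y. Capdeboscq, and B. Tsering Xiao, "On uniqueness for time harmonic anisotropic Maxwell's equations with piecewise regular coefficients," arXiv:1201.2006.
19. D. Colton and R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory* (Springer); for compactness, C. Weber, Math. Methods Appl. Sci. **2**, 12 (1980).
20. M. Eller and M. Yamamoto, J. Math. Pures Appl. **86**, 449 (2006); T. Nguyen and J.-N. Wang, Proc. Amer. Math. Soc. **140**, 595 (2012).
21. L. Tartar, *The General Theory of Homogenization* (Springer, 2009).
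22. G. Allaire, *Shape Optimization by the Homogenization Method* (Springer, 2002), Chap. 2. The characterization of two-phase effective tensors is due to Murat and Tartar and to Lurie and Cherkaev.
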